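\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\renewcommand\phi{\varphi}
\renewcommand\epsilon{\varepsilon}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sing}{Sing}
\newcommand{\step}[1]{\medskip\noindent\textit{Step #1.}}

\title[Cycles of low degree on complete intersections]
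{Weak Lefschetz theorem for cycles of low degree \\ on smooth complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  S.~Lefschetz and A.~Grothendieck proved that every divisor class on a smooth complete intersection $X$ of dimension $n \geq 3$ in a complex projective manifold $M$ comes from $M$.

  The weak Lefschetz conjecture for Chow groups predicts the same, with rational coefficients, in every codimension $c < n/2$.

  We prove this for the class of every subvariety of degree at most $\epsilon\, d_1^2 \deg X$, where $d_1$ is the least degree of the equations of $X$ in $M$, and $\epsilon > 0$ depends only on $M \subset \PP^N$. The variety $X$ need not be general, and the subvariety may have arbitrary singularities.
\end{abstract}

\maketitle

\section{Introduction}

Let $M \subset \PP^N$ be a smooth projective variety of dimension $n+r$ over $\CC$, where $r \geq 1$, and let
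\[
X = M \cap (f_1 = \dots = f_r = 0)
\]
be a smooth complete intersection of dimension $n$, defined by forms of degrees $d_1 \leq \dots \leq d_r$.
The inclusion $\iota: X \hookrightarrow M$ induces a homomorphism
\begin{equation}\label{eq:res}
  \iota^*: \CH^c(M)_{\QQ} \rightarrow \CH^c(X)_{\QQ}
\end{equation}
of Chow groups.
The \emph{weak Lefschetz conjecture}, which goes back to a question of R.~Hartshorne \cite{Ha} (see also \cite{No}, \cite{Pa}), asserts that \eqref{eq:res} is an isomorphism for $2c < n$.

For $c = 1$ this is the Grothendieck--Lefschetz theorem.
For $c \geq 2$, surjectivity is open even for hypersurfaces in projective space.
K.~H.~Paranjape \cite{Pa} obtained results for complete intersections in $\PP^N$ whose multidegree is small compared with $N$.

When the degree is large, subvarieties of low degree have been studied on a \emph{general} hypersurface $X \subset \PP^{n+1}$ of degree $d$.
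X.~Wu \cite{Wu} proved that curves of degree $\leq 2d-2$ are plane sections if $n = 3$ and $d \geq 6$.
N.~Chen and D.~Yang \cite{CY} proved that, for fixed $s$ and sufficiently large $d$, every positive-dimensional subvariety of degree $\leq sd$ is cut out by a subvariety of $\PP^{n+1}$.
Such a description fails in higher degree, as C.~Voisin \cite{Vo} showed for curves on threefolds.

Here we consider \emph{every smooth} $X$, in an arbitrary $M$, and prove the following case of the conjecture.

\begin{thm}\label{thm:main}
  There is a constant $\epsilon > 0$, depending only on $N$ and $\deg M$, with the following property.
  Let $X \subset M$ be as above, and let $Y \subset X$ be a subvariety of codimension $c < n/2$ such that
  \begin{equation}\label{eq:deg}
    \deg Y \leq \epsilon\, d_1^2 \deg X.
  \end{equation}
  Then the class of $Y$ lies in the image of \eqref{eq:res}.
\end{thm}

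For instance, on a smooth hypersurface of degree $d$ in $\PP^{n+1}$, every subvariety of dimension $> n/2$ and degree $\leq \epsilon d^3$ is proportional to a linear section in the rational Chow group.
For arbitrary $M$, the theorem also shows that the class in $H^{2c}(M, \QQ)$ which restricts to the class of $Y$ is algebraic.

The condition $c < n/2$ is sharp (Example~\ref{ex:Fermat}).
The range \eqref{eq:deg} contains subvarieties which are not cut out by any subvariety of $M$; on a hypersurface, these appear already in degree of order $d^2$ (Example~\ref{ex:nonsection}).
We do not prove the whole conjecture: subvarieties of larger degree and the injectivity of \eqref{eq:res} are not treated.
\medskip

The proof is divided according to the degrees of the equations of $Y$.
In \S\ref{sec:equations}, a tangency argument and the converse of B\'ezout's theorem (\cite{CP}, \cite{Wa}) give $c$ independent equations of $Y$ whose degrees have product $O(\deg Y/\deg X)$ (Corollary~\ref{cor:product}).
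If all these degrees are small compared with $d_1$, the equations define a variety $W \subset M$ such that $Y$ makes up more than half of $X \cdot W$ (Proposition~\ref{prop:half}), and we can replace $Y$ by a cycle of smaller degree.
Otherwise, the first $c-1$ equations define a variety $V \subset M$ of small degree, and $Y$ is a divisor on $X \cap V$.
In \S\ref{sec:divisors}, we show by means of forms with poles of bounded order that all such divisors come from $M$ (Proposition~\ref{prop:divisor}), and then deduce Theorem~\ref{thm:main}.

\section{Equations of low degree along a subvariety}\label{sec:equations}

We first fix notation.
Varieties are irreducible and reduced.
We write $H$ for the hyperplane class and for its pull-backs.
The notation $A \ll B$ means that $A \leq CB$ for a constant $C$ depending only on $N$ and $\delta := \deg M$.
Unless otherwise stated, $Y \subset X$ is a subvariety of codimension $c$ with $1 \leq c < n/2$, and
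\[
y := \dim Y = n - c \geq c+1.
\]

\begin{rem}\label{rem:cones}
  A variety $V \subset \PP^N$ of degree $s$ is cut out by forms of degree $s$ as a set, and also as a scheme at its smooth points (see the proof of \cite[Theorem 1]{Mu}).
  By the Jacobian criterion, $\Sing V$ is cut out as a set by forms of degree $\leq Ns$.

  In particular, the conormal bundle of $M$ twisted by $\sO(\delta)$ is globally generated, and hence so is $\omega_M^{-1}(N\delta)$.
  Since $\Omega_M(2)$ is globally generated and $T_M = \Omega_M^{n+r-1} \otimes \omega_M^{-1}$, the bundle $T_M(l)$ is globally generated for $l := N(\delta+2)$.
\end{rem}

A form $g$ of degree $b$ which vanishes on $Y$ has a differential $dg \in H^0(Y, \Omega_M(b)|_Y)$.
The differentials $df_1, \dots, df_r$ identify the conormal bundle $\sN_X^* \subset \Omega_M|_X$ with $\bigoplus \sO_X(-d_i)$.

\begin{defn}
  For $p \in Y$, let $L_b(p) \subset \Omega_M|_p$ be the span of the differentials of the forms of degree $b$ vanishing on $Y$; it increases with $b$.
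  For $1 \leq j \leq c+r$, let $b_j = b_j(Y)$ be the least $b$ such that $\dim L_b(p) \geq j$ for general $p \in Y$.
\end{defn}

For linear forms, the next lemma is a case of Zak's theorem on tangencies \cite[I, \S1]{Za}.

\begin{lem}\label{lem:tangency}
  Let $Y \subset X$ be any subvariety of dimension $> n/2$, let $b \geq 1$, and let $p \in Y$ be general.
  Then $L_b(p) \cap \sN_X^*|_p$ is contained in the span of the $df_i(p)$ with $d_i \leq b$.
  In particular, it is zero if $b < d_1$.
\end{lem}
\begin{proof}
  Let $y$ and $c$ be the dimension and the codimension of $Y$ in $X$.
  Choose forms $g_1, \dots, g_m$ of degree $b$ vanishing on $Y$, and a smooth dense open subset $Y^\circ \subset Y$, such that the $dg_i(p)$ are a basis of $L_b(p)$ and $\kappa := \dim (L_b(p) \cap \sN_X^*|_p)$ is constant for $p \in Y^\circ$.
  We may assume $\kappa \geq 1$.
  Both $L_b(p)$ and $\sN_X^*|_p$ lie in the conormal space of $Y$ in $M$, which has dimension $c+r$. Hence $\kappa \geq m-c$.
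  The variety
  \[
  T := \Bigl\{\, (p, [\lambda]) \in Y^\circ \times \PP^{m-1} \Bigm| \sum \lambda_i \, dg_i(p) \in \sN_X^*|_p \,\Bigr\}
  \]
  is a $\PP^{\kappa-1}$-bundle over $Y^\circ$, so that $\dim T \geq y + m - c - 1 \geq m$.
  Thus every component of every fiber of $T \rightarrow \PP^{m-1}$ has positive dimension.

  Take $(p, [\lambda]) \in T$ and put $g = \sum \lambda_i g_i$.
  We obtain an irreducible complete curve $\Gamma \subset Y$ through $p$ such that $dg|_\Gamma$ lies in the subbundle
  $\sN_X^*(b)|_\Gamma = \bigoplus \sO_\Gamma(b - d_i)$
  generically, and hence everywhere.
  Its components with $d_i > b$ are sections of negative line bundles, and so they vanish.
\end{proof}

We will use the following converse of B\'ezout's theorem, due to M.~N.~Walsh \cite[Theorem 1.3]{Wa}, which refines a result of M.~Chardin and P.~Philippon \cite{CP}.
\emph{There is an integer $A = A(N)$ such that every variety of codimension $m$ and degree $e$ in $\CC^N$ is an irreducible component of the zero set of $m$ polynomials whose degrees have product at most $Ae$.}
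We need equations with independent differentials.

\begin{lem}\label{lem:interpolation}
  $b_1 \cdots b_{c+r} \ll \deg Y$.
\end{lem}
\begin{proof}
  Let $m = N - y$.
  In an affine chart meeting $Y$, take polynomials $G_1, \dots, G_m$ as above, of degrees $t_1 \leq \dots \leq t_m$.
  Let $R$ be the local ring of $\CC^N$ at the generic point of $Y$, with maximal ideal $\fm$.
  By the refined B\'ezout theorem \cite[\S12.3]{Fu}, the length of $R/(G_1, \dots, G_m)$ is at most $t_1 \cdots t_m/\deg Y \leq A$.

  We construct polynomials $g_1, \dots, g_m \in \fm$, independent in $\fm/\fm^2$, with $\deg g_j \ll t_j$.
  Suppose that $g_1, \dots, g_{j-1}$ are given.
  Then $R' := R/(g_1, \dots, g_{j-1})$ is regular of dimension $m-j+1$.
  Let $\mu \geq 1$ be the least of the orders of $G_1, \dots, G_j$ in $R'$.
  The ring $R'' := R'/(G_{j+1}, \dots, G_m)$ has positive dimension, so $R''/\fm^u R''$ has length $\geq u$ for every $u$.
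  For $u \leq \mu$, it is a quotient of $R/(G_1, \dots, G_m)$. Hence $\mu \leq A$.

  Consider the derivations which send $h$ to a $j \times j$ minor of the Jacobian matrix of $(g_1, \dots, g_{j-1}, h)$.
  They kill $g_1, \dots, g_{j-1}$.
  They generate the module of $\CC$-derivations of $R'$, because $dg_1, \dots, dg_{j-1}$ are independent at the generic point of $Y$.
  As the characteristic is zero, any element of $R'$ of finite positive order has its order lowered by exactly one by one of these derivations.
  Applying $\mu - 1$ of them to some $G_i$ of order $\mu$ with $i \leq j$, we get a polynomial $g_j$ of order one in $R'$ such that
  \[
  \deg g_j \leq t_j + A (\deg g_1 + \dots + \deg g_{j-1}) \ll t_j.
  \]

  Finally, let $m_0 = m - c - r$ be the codimension of $M$.
  At a general point of $Y$, the restrictions of $dg_1, \dots, dg_{m_0+j}$ to $T_M$ span a space of dimension $\geq j$.
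  Thus $b_j \ll t_{m_0+j}$, and the lemma follows.
\end{proof}

\begin{cor}\label{cor:product}
  $b_1 \cdots b_c \ll \deg Y / \deg X$.
\end{cor}
\begin{proof}
  By Lemma~\ref{lem:tangency}, $\dim L_b(p) \leq c + \#\{\, i \mid d_i \leq b \,\}$ for general $p \in Y$.
  Hence $b_{c+j} \geq d_j$ for $1 \leq j \leq r$.
  Since $\deg X = \delta d_1 \cdots d_r$, we conclude by Lemma~\ref{lem:interpolation}.
\end{proof}

The following proposition treats the case where all of $b_1, \dots, b_c$ are small.
Note that $\deg W$ may be much larger than $d_1$.

\begin{prop}\label{prop:half}
  There is a constant $0 < \epsilon_1 < 1$, depending only on $N$ and $\delta$, with the following property.
  Let $g_1, \dots, g_c$ be forms of degree $b \leq \epsilon_1 d_1$ which vanish on $Y$ and have independent differentials at a general point of $Y$.
  Let $W$ be the irreducible component of $M \cap (g_1 = \dots = g_c = 0)$ containing $Y$.
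  Then $X$ and $W$ meet transversally at a general point of $Y$, and
  \[
  \deg Y > \tfrac{1}{2}\, d_1 \cdots d_r \deg W.
  \]
\end{prop}

The proof uses normal bundles on a Nash modification, as does C.~Yu's work on lines in hypersurfaces \cite{Yu}.
We begin with a variant of his inequality \cite[Proposition 3.2]{Yu}, in which the quotient need not be a multiple of $H$.

\begin{lem}\label{lem:quotient}
  Let $T$ be a smooth projective variety of dimension $t$, let $H$ be a nef and big divisor, and let $E$ be a globally generated bundle of rank $c \leq t$ on $T$.
  Suppose that $E$ has a quotient line bundle $\xi$ such that $\xi - aH$ is nef for some integer $a > 0$.
  Then
  \[
  t \, c_1(E) \cdot H^{t-1} \geq a H^t.
  \]
\end{lem}
\begin{proof}
  Let $K = \ker(E \rightarrow \xi)$ and $P = H^0(E)^{\oplus (t-1)}$.
  The set
  \[
  I := \{\, (p, z_1, \dots, z_{t-1}) \in T \times P \mid z_i(p) \in K|_p \text{ for all } i \,\}
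  \]
  is a vector bundle over $T$ with $\dim I = \dim P + 1$.
  Since $K$ has rank $\leq t-1$, the locus where the $z_i(p)$ do not span $K|_p$ is a proper closed subset of $I$.
  It therefore meets a general fiber $\Gamma$ of $I \rightarrow P$ in a finite set.
  By Bertini's theorem, $\Gamma \subset T$ is a smooth curve of class $\xi^{t-1}$.
  The bundle $K|_\Gamma$ is generically generated by its sections, and so
  \begin{equation}\label{eq:polar}
    (c_1(E) - \xi) \cdot \xi^{t-1} = \deg K|_\Gamma \geq 0.
  \end{equation}

  Siu's criterion \cite[Theorem 2.2.15]{La} says that a difference $F - G$ of nef divisors is big if $F^t > t F^{t-1} \cdot G$.
  If the assertion fails, then $aH - c_1(E)$ is big, and hence so is $\xi - c_1(E)$.
  As $\xi$ is nef and big, this contradicts \eqref{eq:polar}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:half}]
  Since $b < d_1$, Lemma~\ref{lem:tangency} shows that $dg_1, \dots, dg_c$, $df_1, \dots, df_r$ are independent at a general point of $Y$. This is the transversality.
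  Let $W_j$ be the component of $W \cap (f_1 = \dots = f_j = 0)$ containing $Y$, so that $W_0 = W$ and $W_r = Y$.
  It suffices to find a constant $C_0$, depending only on $N$ and $\delta$, such that
  \begin{equation}\label{eq:step}
    \deg W_j \geq (1 - C_0\, b/d_1)\, d_j \deg W_{j-1} \qquad (1 \leq j \leq r).
  \end{equation}

  \step{1}
  We reduce \eqref{eq:step} to the case $j = r$.
  The scheme $X_j := M \cap (f_1 = \dots = f_j = 0)$ is smooth of dimension $n+r-j$ along $X$.
  The locus in $X_j$ where $df_1, \dots, df_j$ are dependent thus misses $(f_{j+1} = \dots = f_r = 0)$, and has dimension $< r-j$.
  Cut with $r-j$ general hyperplanes.
  Then $X_j$ becomes a smooth $n$-dimensional complete intersection in a smooth variety of degree $\delta$, and $W_j$ becomes a subvariety of codimension $c$ in it.
  Irreducibility, degrees, and independence of the differentials are preserved.
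  So we may assume $j = r$.
  We put $e := \deg Y$ and $\sigma := d_1 + \dots + d_r$.

  \step{2}
  Choose a resolution $\rho: \hat Y \rightarrow Y$ on which the normal bundles of $Y$ and of $W$ in $M$, defined over a dense open subset of $Y$, extend to quotient bundles $\sN_Y$ and $\sN_W$ of $\rho^* T_M$.
  Write $\sN_X = \bigoplus \sO(d_i H)$.
  Then $\sN_W$ and $\sN_X$ are quotients of $\sN_Y$, and the map
  \[
  \sN_Y \rightarrow \sN_W \oplus \sN_X
  \]
  is generically an isomorphism.
  Let $\Delta$ be the divisor of its determinant.
  We show that
  \begin{equation}\label{eq:Delta}
    \Delta \cdot H^{y-1} \ll (b/d_1)\, d_r\, e.
  \end{equation}

  By Remark~\ref{rem:cones}, $E := \sN_W(lH)$ and $\sN_Y(lH)$ are globally generated.
  Their first Chern classes $D$ and $D'$ are nef, and
  \[
  \Delta \sim D + (\sigma + rl) H - D'.
  \]
  Put $\beta := c(b+l) \ll b$.
  The $dg_i$ give a generic isomorphism $\sN_W \rightarrow \sO(bH)^{\oplus c}$, so $\beta H - D$ is linearly equivalent to an effective divisor.
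  It follows that $D \cdot H^{y-1} \leq \beta e$ and $D^2 \cdot H^{y-2} \leq \beta^2 e$.
  Hence
  \begin{equation}\label{eq:upper}
    D \cdot \Delta \cdot H^{y-2} \leq \beta (\beta + \sigma + rl)\, e \ll b\, d_r\, e.
  \end{equation}

  Let $\Delta_0$ be a component of $\Delta$ with $\Delta_0 \cdot H^{y-1} > 0$.
  Along $\Delta_0$, the subbundles $\sN_W^*$ and $\sN_X^*$ of $\sN_Y^*$ meet non-trivially.
  Choose a line in their intersection at the generic point of $\Delta_0$.
  It extends to a common line subbundle on a suitable resolution $T \rightarrow \Delta_0$.
  Thus $E$ and $\sN_X(lH)$ have a common quotient line bundle $\xi$ on $T$, and $\xi - d_1 H$ is nef.
  Since $\dim T = y - 1 \geq c$, Lemma~\ref{lem:quotient} gives
  \[
  d_1\, \Delta_0 \cdot H^{y-1} \leq (y-1)\, D \cdot \Delta_0 \cdot H^{y-2}.
  \]
  This also holds for the other components of $\Delta$, as $D$ is nef.
  Summing with multiplicities and using \eqref{eq:upper}, we get \eqref{eq:Delta}.

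  \step{3}
  Cut $Y \subset W_{r-1}$ with $y-1$ general hyperplanes.
  We get a curve $C$ of degree $e$ on a surface $S$ of degree $\deg W_{r-1}$.
  Let $g$ be the geometric genus of $C$.
  The map $T_{\hat Y} \rightarrow \ker(\rho^* T_M \rightarrow \sN_Y)$ is generically an isomorphism, so $K_{\hat Y} - \rho^* K_M - c_1(\sN_Y)$ is linearly equivalent to an effective divisor.
  Moreover $c_1(\sN_Y) = D + (\sigma - cl) H - \Delta$.
  The preimage of $C$ in $\hat Y$ is a smooth curve of genus $g$, and adjunction gives
  \begin{equation}\label{eq:genus-lower}
    2g - 2 \geq K_M \cdot C + (\sigma - cl + y - 1)\, e - \Delta \cdot H^{y-1}.
  \end{equation}

  \step{4}
  We bound $g$ from above.
  Near a general point of $C$, the surface $S$ is the transversal intersection in $M$ of $m := n+r-2$ hypersurfaces, namely those given by $g_1, \dots, g_c$, $f_1, \dots, f_{r-1}$ and the hyperplanes.
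  Put
  \[
  L := K_M + (cb + \sigma - d_r + y - 1) H.
  \]
  The Koszul complex of these $m$ equations maps to $\sO_S$.
  Dualizing, we obtain a homomorphism
  \[
  \omega_S = \mathcal{E}xt^m(\sO_S, \omega_M) \rightarrow \sO_S(L),
  \]
  which is an isomorphism near a general point of $C$.

  Let $\nu: S' \rightarrow S$ be the normalization.
  Composing with the trace $\nu_* \omega_{S'} \rightarrow \omega_S$, we find an effective Weil divisor $B' \sim \nu^* L - K_{S'}$ which does not contain the strict transform of $C$.
  Let $\tilde S \rightarrow S'$ be the minimal resolution, and let $B \sim L|_{\tilde S} - K_{\tilde S}$ be the divisor whose push-forward is $B'$.
  Since $-B$ is nef over $S'$, the negativity lemma \cite[Lemma 3.39]{KM} shows that $B$ is effective.
  Hence the strict transform $\tilde C \subset \tilde S$ satisfies $K_{\tilde S} \cdot \tilde C \leq L \cdot C$.
  By adjunction and the Hodge index theorem,
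  \begin{equation}\label{eq:genus-upper}
    2g - 2 \leq K_{\tilde S} \cdot \tilde C + \tilde C^2 \leq L \cdot C + \frac{e^2}{\deg W_{r-1}}.
  \end{equation}

  Comparing \eqref{eq:genus-lower} with \eqref{eq:genus-upper}, we find
  \[
  \frac{e}{\deg W_{r-1}} \geq d_r - \beta - \frac{\Delta \cdot H^{y-1}}{e}.
  \]
  Together with \eqref{eq:Delta} and $\beta \ll b \leq (b/d_1)\, d_r$, this proves \eqref{eq:step}.
\end{proof}

\section{Divisors on the section of a variety of low degree}\label{sec:divisors}

We keep the notation of \S\ref{sec:equations}.
The remaining case of the theorem rests on the next proposition, in which the degree of $Y$ is arbitrary.

\begin{prop}\label{prop:divisor}
  Let $V \subset M$ be a subvariety of codimension $c-1$ with $N n^2 \deg V < d_1$.
  If $Y \subset V$, then the class of $Y$ lies in the image of \eqref{eq:res}.
\end{prop}

For a \emph{general} hypersurface section of a normal variety, the Lefschetz theorem for class groups is due to G.~V.~Ravindra and V.~Srinivas \cite{RS}.
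Our $X$ need not be in general position with respect to $V$ or to its singularities.
We compensate for this with two lemmas.
The first is the usual deduction of the Lefschetz theorem from Akizuki--Nakano vanishing, with a twist.

\begin{lem}\label{lem:Nakano}
  For an integer $t < d_1$, the restriction
  \[
  H^q(M, \Omega_M^p(t)) \rightarrow H^q(X, \Omega_X^p(t))
  \]
  is bijective if $p+q < n$, and injective if $p+q = n$.
\end{lem}
\begin{proof}
  Replace each $f_j$ by a general form of degree $d_j$ in the ideal $(f_1, \dots, f_j)$.
  This does not change $X$.
  Each $M \cap (f_j = \dots = f_r = 0)$ is smooth along $X$, and it is smooth elsewhere by Bertini's theorem and descending induction on $j$.
  It is therefore enough to treat $r = 1$.

  In this case, the kernel of $\Omega^p_M(t) \rightarrow \Omega^p_X(t)$ is an extension of $\Omega_X^{p-1}(t-d_1)$ by $\Omega_M^p(t-d_1)$.
  Both sheaves have vanishing $H^q$ for $p + q \leq n$, by the Akizuki--Nakano theorem \cite[Theorem 4.2.3]{La}.
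\end{proof}

\begin{rem}\label{rem:Hodge}
  We recall the comparison of the Hodge and pole order filtrations, due to P.~Deligne and A.~Dimca \cite{DD}, in the form given by M.~Saito (\cite{Sa1}, \cite[Proposition 0.9]{Sa2}; see also \cite{MP}).
  Let $D$ be any effective divisor on the smooth projective variety $X$.
  The sheaf $\sO_X(*D)$ of functions with poles along $D$ underlies a mixed Hodge module, whose Hodge filtration $F_\bullet$ has the following properties.
  \begin{enumerate}
  \item[(a)] $F_p \sO_X(*D) \subset \sO_X((p+1)D)$ for $p \geq 0$.
  \item[(b)] If $D \leq D'$, then $F_p \sO_X(*D) \subset F_p \sO_X(*D')$.
  \item[(c)] The sheaves $\Omega_X^p \otimes F_p \sO_X(*D)$ form a subcomplex of $\Omega_X^\bullet(*D)$.
    Its hypercohomology maps isomorphically onto
    \[
    F^0 H^*(X \setminus D, \CC) = H^*(X \setminus D, \CC).
    \]
  \end{enumerate}
\end{rem}

\begin{lem}\label{lem:support}
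  Let $V \subset M$ be a closed subset cut out by forms of degree $\leq b$, where $n^2 b < d_1$.
  Then the restriction map on cohomology with supports
  \[
  H^j_V(M, \QQ) \rightarrow H^j_{V \cap X}(X, \QQ)
  \]
  is surjective for $j < n$.
\end{lem}
\begin{proof}
  Let $g_1, \dots, g_m$ be the equations, omitting those which vanish on $M$.
  By Lemma~\ref{lem:Nakano} for $p = q = 0$, none of them vanishes on $X$.
  For $I \subset \{1, \dots, m\}$, possibly empty, let $D_I$ be the divisor of $\prod_{i \in I} g_i$, on $M$ or on $X$.
  With the de Rham and \v{C}ech differentials, we have complexes
  \[
  P_M := \bigoplus_{p, I} \Omega_M^p((p+1) D_I)
  \ \subset \
  A_M := \bigoplus_{p, I} \Omega_M^p(*D_I),
  \]
  where the term indexed by $(p, I)$ is placed in degree $p + \# I$.
  Define $P_X \subset A_X$ in the same way.
  By Grothendieck's algebraic de Rham theorem and the Mayer--Vietoris resolution, $A_M$ and $A_X$ compute cohomology with supports in $V$ and $V \cap X$.
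  So we have a commutative diagram
  \[
  \begin{array}{ccl}
    \HH^j(P_M) & \longrightarrow & \HH^j(A_M) = H^j_V(M, \CC) \\
    \downarrow & & \qquad \downarrow \\
    \HH^j(P_X) & \longrightarrow & \HH^j(A_X) = H^j_{V \cap X}(X, \CC).
  \end{array}
  \]

  The lower arrow is surjective.
  Indeed, by Remark~\ref{rem:Hodge}, the sheaves $\Omega_X^p \otimes F_p \sO_X(*D_I)$ form a subcomplex of $P_X$.
  Its inclusion in $A_X$ is an isomorphism on hypercohomology for each fixed $I$, and hence for the total complexes.

  The left arrow is surjective for $j < n$.
  Indeed, let $K^{p,I}$ be the terms of the kernel $K$ of the surjection $P_M \rightarrow P_X$.
  If $p + \# I \leq n$, then $\sO((p+1) D_I) = \sO(t)$ with $t \leq n^2 b < d_1$.
  Lemma~\ref{lem:Nakano} gives $H^q(K^{p,I}) = 0$ whenever $p + q + \# I \leq n$.
  Thus $\HH^{j+1}(K) = 0$ for $j < n$.

  It follows that the right arrow is surjective for $j < n$.
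\end{proof}

\begin{cor}\label{cor:components}
  In Lemma~\ref{lem:support}, suppose that every component of $V$ has codimension $\geq a$, where $2a < n$.
  Then every component of $V \cap X$ has codimension $\geq a$ in $X$.
  Each component of codimension $a$ is a $\QQ$-linear combination of the cycles $X \cdot V_i$, where the $V_i$ are the components of $V$ of codimension $a$.
  In particular, if $V$ is irreducible of codimension $a$, then so is $V \cap X$.
\end{cor}
\begin{proof}
  If $V \cap X$ has codimension $a' < a$, then $H^{2a'}_{V \cap X}(X, \QQ) \neq 0$ and $H^{2a'}_V(M, \QQ) = 0$, contrary to the lemma.
  For $j = 2a$, the classes of the components of codimension $a$ form bases of the two groups in the lemma, and the class of $V_i$ restricts to that of $X \cdot V_i$ \cite[\S19.2]{Fu}.
  For the last assertion, note that $V \cap X$ is non-empty and has no component of codimension $> a$.
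\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:divisor}]
  Put $s := \deg V$ and $\Sigma := \Sing V$.
  By Remark~\ref{rem:cones}, Corollary~\ref{cor:components} applies to $V$ and to $\Sigma$.
  Thus $Z := (V \cap X)_{\mathrm{red}}$ is irreducible of dimension $y+1$.
  Moreover $\dim (\Sigma \cap X) \leq y$, and the classes of the $y$-dimensional components of $\Sigma \cap X$ lie in the image of \eqref{eq:res}.
  So we may assume $Y \not\subset \Sigma$.

  Let $B \subset Z \setminus \Sigma$ be the closed subset where $X$ and $V$ are not transversal.
  At each point of $B$, the conormal space of $V$ in $M$ is spanned by differentials of forms of degree $s < d_1$ vanishing on $V$.
  Lemma~\ref{lem:tangency} therefore shows that no component of the closure of $B$ has dimension $> n/2$.
  In particular, $\dim B < y$.

  Put $M^\circ := M \setminus (\Sigma \cup B)$, $V^\circ := V \cap M^\circ$ and $Z^\circ := Z \cap M^\circ$.
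  Then $V^\circ$ is smooth, and $Z^\circ$ is its transversal intersection with $X$.
  Choose smooth projective compactifications $\tilde V \supset V^\circ$ and $\tilde Z \supset Z^\circ$ such that the inclusions extend to morphisms $\phi: \tilde Z \rightarrow \tilde V$ and $\tilde Z \rightarrow Z$.
  Cohomology is now taken with rational coefficients.

  \begin{claim}\label{claim:images}
    For $j = 1, 2$, the groups $H^j(\tilde V)$ and $H^j(\tilde Z)$ have the same image in $H^j(Z^\circ)$.
  \end{claim}
  \begin{proof}
    One inclusion is given by $\phi^*$.
    Let $\eta \in H^j(\tilde Z)$.
    Since $j + 2c - 2 \leq 2c < n$, the Gysin image of $\eta$ in $H_Z^{j+2c-2}(X)$ lifts to $H_V^{j+2c-2}(M)$ by Lemma~\ref{lem:support}.
    Restrict to $M^\circ$.
    By transversality, the Thom isomorphisms identify
    \[
    H_{V^\circ}^{j+2c-2}(M^\circ) \rightarrow H_{Z^\circ}^{j+2c-2}(X \cap M^\circ)
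    \]
    with the restriction $H^j(V^\circ) \rightarrow H^j(Z^\circ)$.
    Hence $\eta|_{Z^\circ}$ comes from $H^j(V^\circ)$.

    By \cite{De}, this restriction is strict for the weight filtration, and the part of weight $j$ in $H^j$ of a smooth variety is the image of $H^j$ of any smooth compactification.
    Since $\eta|_{Z^\circ}$ has weight $j$, it comes from $H^j(\tilde V)$.
  \end{proof}

  As $H^1(\tilde Z) \rightarrow H^1(Z^\circ)$ is injective, the claim for $j = 1$ shows that
  \begin{equation}\label{eq:Pic0}
    \phi^*: \Pic^0(\tilde V) \rightarrow \Pic^0(\tilde Z) \quad \text{is surjective.}
  \end{equation}
  Let $\tilde Y$ be the closure of $Y \cap Z^\circ$ in $\tilde Z$.
  By the claim for $j = 2$ and the semisimplicity of polarizable Hodge structures, the class of $\tilde Y$ in $H^2(Z^\circ)$ is the image of a Hodge class in $H^2(\tilde V)$.
  By the Lefschetz theorem on $(1,1)$-classes, the latter is the class of a $\QQ$-divisor $L$.
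  The kernel of $H^2(\tilde Z) \rightarrow H^2(Z^\circ)$ is spanned by the divisors in $\tilde Z \setminus Z^\circ$.
  Hence there is a $\QQ$-divisor $F$ supported there such that a positive multiple of $\tilde Y - \phi^* L - F$ lies in $\Pic^0(\tilde Z)$.
  Using \eqref{eq:Pic0}, we obtain a $\QQ$-divisor $L'$ on $V^\circ$ with
  \[
  [Y \cap Z^\circ] = L'|_{Z^\circ} \quad \text{in } \Pic(Z^\circ)_\QQ.
  \]

  Let $W$ be the closure of $L'$ in $V$; it is a $\QQ$-cycle of codimension $c$ in $M$.
  Its refined pull-back $\iota^! [W] \in \CH_y(Z)_\QQ$ agrees with $[Y]$ on $Z^\circ$.
  By the localization sequence, the difference is a combination of the $y$-dimensional components of $Z \setminus Z^\circ$.
  Since $\dim B < y$, these are components of $\Sigma \cap X$.
  Pushing forward to $X$, we obtain the assertion.
\end{proof}

We can now combine the two propositions.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
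  The case $c = 0$ is trivial.
  Fix $X$ and $c \geq 1$, and argue by induction on $\deg Y$.
  Choose forms $g_1, \dots, g_c$ of degrees $b_1 \leq \dots \leq b_c$ which vanish on $Y$ and have independent differentials at a general point of $Y$.

  Suppose first that $b_c \leq \epsilon_1 d_1$.
  After multiplying the $g_i$ by powers of a general linear form, we can apply Proposition~\ref{prop:half} with $b = b_c$.
  Then $Y$ is a proper component of $X \cap W$ of multiplicity one.
  There may be other components, possibly of excess dimension.
  But the normal bundle of $X$ is globally generated, so every distinguished variety of the intersection contributes a non-negative cycle \cite[Theorem 12.2]{Fu}.
  Hence
  \[
  \iota^* [W] = [Y] + [Y'] \quad \text{in } \CH^c(X)
  \]
  for an effective cycle $Y'$, possibly zero, with
  \[
  \deg Y' = d_1 \cdots d_r \deg W - \deg Y < \deg Y.
  \]
  By induction, the classes of the components of $Y'$ lie in the image of \eqref{eq:res}, and so does $[Y]$.

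  Suppose next that $b_c > \epsilon_1 d_1$.
  Let $V$ be the component of $M \cap (g_1 = \dots = g_{c-1} = 0)$ containing $Y$. It has codimension $c-1$ in $M$.
  By B\'ezout's inequality, Corollary~\ref{cor:product} and \eqref{eq:deg},
  \[
  \deg V \leq \delta\, b_1 \cdots b_{c-1} \ll \frac{\deg Y}{b_c \deg X} \ll \epsilon\, d_1.
  \]
  If $\epsilon$ is small enough in terms of $N$ and $\delta$, then $N n^2 \deg V < d_1$, and Proposition~\ref{prop:divisor} completes the proof.
\end{proof}

\begin{rem}\label{rem:section}
  Under the stronger bound $\deg Y \leq \epsilon\, d_1 \deg X$, with $\epsilon$ small enough, no rational equivalence is needed.
  Indeed, let $W$ be the component of $M \cap (g_1 = \dots = g_c = 0)$ containing $Y$.
  Corollary~\ref{cor:product} gives $n^2 \deg W < d_1$ and $b_c < d_1$.
  Then $X \cap W$ is irreducible of codimension $c$ in $X$ by Corollary~\ref{cor:components}, and generically reduced by Lemma~\ref{lem:tangency}.
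  Thus $Y = X \cdot W$ as cycles.
\end{rem}

\begin{ex}\label{ex:Fermat}
  Let $n = 2c$, and let $X \subset \PP^{n+1}$ be the Fermat hypersurface of degree $d \geq 2$.
  It contains a linear space $Y = \PP^c$, which satisfies \eqref{eq:deg} for large $d$.
  If $[Y]$ came from $\PP^{n+1}$, it would be equal to $H^c/d$, and its self-intersection number would be $1/d$.
  This is not an integer.
  Hence Theorem~\ref{thm:main} fails for $c = n/2$.
\end{ex}

\begin{ex}\label{ex:nonsection}
  The following construction is in the spirit of \cite{Vo}.
  Let $2 \leq c < n/2$ and $v := n+2-c$.
  Let $X \subset \PP^{n+1}$ be any smooth hypersurface of degree $d > 3v$.
  Take a smooth plane cubic $C$, and put $\tilde V := C \times \PP^{v-1}$ and $L := \sO(1,1)$, so that $L^v = 3v$.
  General sections of $L$ define a finite morphism $\phi: \tilde V \rightarrow \PP^{n+1}$, birational onto its image $V$, such that $\tilde X := \phi^{-1}(X)$ is smooth and maps birationally onto $X \cap V$.

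  Since $H^1(\sO_{\tilde V}) \neq 0$ and $H^1(L^d) = 0$, a general member $\tilde Y$ of the linear system of $L^d|_{\tilde X}$ is not the restriction of a member of $|L^d|$.
  Its image $Y \subset X$ has codimension $c$ and degree $3v d^2$.
  Thus $Y$ satisfies \eqref{eq:deg} for large $d$.

  Suppose that $Y = X \cdot W$ for a subvariety $W \subset \PP^{n+1}$.
  By B\'ezout's theorem, a form of degree $3v < d$ which vanishes on $Y$ must vanish on $W$.
  So $W \subset V$ by Remark~\ref{rem:cones}.
  By the projection formula, the strict transform $\tilde W \subset \tilde V$ restricts to $\tilde Y$ on $\tilde X$.
  Since $\Pic(\tilde V) \rightarrow \Pic(\tilde X)$ is injective, we get $\tilde W \in |L^d|$, a contradiction.
  Hence the conclusion of Remark~\ref{rem:section} does not extend to the range of Theorem~\ref{thm:main}.
\end{ex}

\end{document}
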